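\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vr}{\varrho}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Global well-posedness of the 2D nonhomogeneous incompressible nematic liquid crystal flows with vacuum: finite energy data and the sharp geometric condition}
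\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonhomogeneous incompressible nematic liquid crystal flow on $\R^2$. We prove that it has a unique global strong solution for all finite energy data with bounded density of finite mass and with orientation in the closed upper hemisphere. No regularity of the density and no spatial weight is required, and the solution obeys decay estimates that depend only on the energy and on the upper bound of the density. We also prove that the geometric condition is sharp: for every $\varepsilon>0$ there is a smooth initial orientation with $d_{03}\ge-\varepsilon$ for which the solution blows up in finite time.
\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules which move freely but tend to point in a common direction. In the theory of Ericksen and Leslie \cite{Er,Le} this direction is a unit vector field, carried by the flow and acting back on it through an elastic stress. We study the simplified model of Lin \cite{Lin} with variable density:
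\begin{equation}\label{sys}
\begin{cases}
\vr_t+\dv(\vr u)=0,\\
\vr u_t+\vr u\cdot\nabla u-\Delta u+\nabla P=-\dv(\nabla d\odot\nabla d),\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
\dv u=0,\qquad |d|=1,
\end{cases}
\end{equation}
in $\R^2\times(0,\infty)$, with
\begin{equation}\label{ic}
(\vr,\sqrt\vr\,u,d)|_{t=0}=(\vr_0,\sqrt{\vr_0}\,u_0,d_0).
\end{equation}
Here $\vr\ge0$ is the density, $u\in\R^2$ the velocity, $P$ the pressure and $d\in\Sph$ the orientation, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The physical constants have been set equal to one.

The third equation is a transported harmonic map heat flow, and singularities can form in finite time \cite{CDY,LLWWZ}. For constant density, global weak solutions and their uniqueness were obtained in \cite{LLW,LW}. Lei, Li and Zhang \cite{LLZ} showed that no singularity forms if
\begin{equation}\label{geo}
d_{03}\ge\varepsilon_0
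\end{equation}
for some $\varepsilon_0>0$; see also \cite{WX} for hemisphere valued data on $\Sph$. Strong solutions with variable density were constructed in \cite{WD,Li,LZ}. The Cauchy problem with vacuum at infinity was solved by Liu, Liu, Tan and Zhong \cite{LLTZ}. They assume \eqref{geo} with $\varepsilon_0>0$ and
\begin{equation}\label{old}
\bar x^a\vr_0\in L^1\cap H^1\cap W^{1,q},\qquad \sqrt{\vr_0}u_0,\ \nabla u_0,\ \bar x^{a/2}\nabla d_0,\ \nabla^2d_0\in L^2,
\end{equation}
where $a>1$, $q>2$ and $\bar x=(e+|x|^2)^{1/2}\ln^2(e+|x|^2)$. The same framework is used in \cite{LiLiuZh}, where a smallness condition replaces \eqref{geo}, and in the recent paper of Lei and Wang \cite{LeiW}, where $d$ takes values in a circle.

For constant $d$, \eqref{sys} is the nonhomogeneous Navier--Stokes system, for which rough densities are better understood \cite{Lions,DM}. Hao, Shao, Wei and Zhang constructed global solutions on $\R^2$ for any bounded density. They proved uniqueness for $u_0\in H^1$ when $\vr_0$ has compact support or uniformly positive local mass \cite{HSWZ1}, and for $u_0\in L^2$ when $\inf\vr_0>0$ \cite{HSWZ2}. For $u_0\in L^2$ with vacuum, Violini \cite{Vi} proved uniqueness when $\vr_0$ is the indicator function of a bounded Lipschitz domain; see also the discussion in \cite{Wa}.

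This leaves two questions for \eqref{sys}: whether finite energy can replace \eqref{old}, and for which $\varepsilon_0$ condition \eqref{geo} prevents blow-up. The classical examples do not decide the second one, since a corotational harmonic map flow on the disc stays smooth unless the polar angle of the data exceeds $\pi$ \cite{CD}. We answer both questions.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, $\dot f=f_t+u\cdot\nabla f$, $\tau=\Delta d+|\nabla d|^2d$, and
\begin{align*}
E&=\tfrac12\|\sqrt\vr u\|^2+\tfrac12\|\nabla d\|^2,&\cD&=\|\nabla u\|^2+\|\tau\|^2,\\
A&=\|\nabla u\|^2+\|\nabla^2d\|^2,&B&=\|\sqrt\vr\dot u\|^2+\|\nabla^2u\|^2+\|\nabla P\|^2+\|\nabla^3d\|^2,
\end{align*}
\[
\cN(T)=\sup_{0<t<T}(E+tA+t^2B)+\int_0^T\big(A+tB+t^2\|\nabla\dot u\|^2\big)dt.
\]
The values of $E$ and $A$ for the initial data are $E_0$ and $A_0$. We always assume
\begin{equation}\label{data}
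0\le\vr_0\le\bar\vr,\quad\vr_0\not\equiv0,\quad u_0\in L^2_\loc,\quad\dv u_0=0,\quad|d_0|=1,\quad E_0<\infty.
\end{equation}
For uniqueness we also assume, with $\Ba_R(x)$ the disc of radius $R$ about $x$, that
\begin{equation}\label{far}
\text{either}\quad\vr_0\in L^1(\R^2),\quad\text{or}\quad\inf_{x\in\R^2}\int_{\Ba_{R_0}(x)}\vr_0>0\ \text{ for some }R_0.
\end{equation}
The first alternative is the far field vacuum of \cite{LLTZ}. The second includes constant density.

\begin{definition}\label{def}
We call $(\vr,u,P,d)$ a strong solution on $(0,T]$ if the following hold.
\begin{itemize}
\item $0\le\vr\in L^\infty$, $u\in L^2(0,T;H^1_\loc)$ and $\cN(T)<\infty$.
\item The first equation of \eqref{sys} holds in distributions. The derivatives in the others are locally square integrable for $t>0$, and these equations hold almost everywhere.
\item As $t\to0$, $\vr\to\vr_0$ weakly-$*$ in $L^\infty$, $\sqrt\vr u\to\sqrt{\vr_0}u_0$ in $L^2$, and $d\to d_0$ in $L^2_\loc$.
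\end{itemize}
Pressures that differ by a function of time are identified.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{data} and $d_{03}\ge0$. Then \eqref{sys}--\eqref{ic} has a global strong solution with $d_3\ge0$,
\begin{equation}\label{en}
E(t)+\int_0^t\cD\,ds\le E_0,
\end{equation}
and $\cN(\infty)\le C$, where $C$ depends only on $\bar\vr$ and $E_0$. In particular, for $t>0$,
\begin{equation}\label{decay}
\begin{cases}
\|\nabla u\|+\|\nabla^2d\|+\|\nabla d\|_\infty\le Ct^{-1/2},\\
\|\sqrt\vr\dot u\|+\|\nabla^2u\|+\|\nabla P\|+\|\nabla^3d\|\le Ct^{-1}.
\end{cases}
\end{equation}
If $A_0<\infty$, then also $\sup_{t>0}A+\int_0^\infty B\,dt\le CA_0$. If \eqref{far} holds, the strong solution is unique.
\end{theorem}

\begin{theorem}\label{blow}
Let $\varepsilon>0$, and let $\vr_0$ be any radial density satisfying \eqref{data} and \eqref{far}. There is $d_0:\R^2\to\Sph$ with
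\[
d_0-e_3\in C_c^\infty(\R^2),\qquad d_{03}\ge-\varepsilon,
\]
such that the strong solution with data $(\vr_0,0,d_0)$ has a finite maximal time of existence $T^*$, and $\int_0^{T^*}\|\nabla d\|_\infty^2dt=\infty$.
\end{theorem}

\begin{remark}
Thus \eqref{geo} guarantees global existence if and only if $\varepsilon_0\ge0$. Compared with \cite{LLTZ}, Theorem \ref{main} reaches the endpoint $\varepsilon_0=0$, removes all weights and all regularity of $\vr_0$, and lowers the regularity of $(u_0,d_0)$ by one derivative. The solution of \cite{LLTZ} satisfies Definition \ref{def}, by the estimates in Section 4 there, and so coincides with ours.
\end{remark}

\begin{remark}
To our knowledge the uniqueness statement is new even for constant $d$. Its class corresponds to the ``immediately strong'' solutions of \cite{Vi}. We do not prove uniqueness among all weak solutions, nor for bounded densities that violate \eqref{far}.
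\end{remark}

\begin{remark}
Theorem \ref{blow} includes $\vr_0\equiv1$. Its proof, with $u$ set to zero, gives the same statement for the harmonic map heat flow. The datum is found by a degree argument and is not explicit.
\end{remark}

Let us describe the proofs. The a priori estimates use the material derivative method of \cite{LSZ,LLTZ,HSWZ1}. We arrange them so that only derivatives of $u$ occur, which makes weights unnecessary. The bound $\sqrt t\,\nabla u\in L^2_tL^\infty_x$ and its use together with Hardy's inequality come from \cite{HSWZ1,HSWZ2}.

Uniqueness needs a different idea. An Eulerian comparison asks for control of $u_1-u_2$ in the vacuum. A Lagrangian one, as in \cite{DM}, asks for a Lipschitz flow, which finite energy does not provide. We pull one solution back to the other by the relative flow $\Phi$, which is only in $H^1_\loc$. In two dimensions the cofactor matrix is linear, so the difference equations are linear in $\nabla\Phi-I$, and no pointwise bound for $\nabla\Phi$ is needed. The defect of incompressibility is a sum of Jacobians. We remove it by a corrector, as in \cite{DM}, which we estimate by compensated compactness.

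For Theorem \ref{blow} we use equivariant maps with twist. We first show that every global solution in our family eventually enters the upper hemisphere. This is related to the absence of bubble trees for the corotational harmonic map flow, proved by T.~Kim \cite{Kim}; here twist and fluid are allowed, and the proof rests on one local identity. We then construct a datum with $d_{03}\ge-\varepsilon$ whose profile sweeps across the south pole with degree $\pm1$. If all solutions along a path from this datum to the constant map were global, that degree would vanish. A one-parameter argument is natural, since blow-up with twist is expected to have codimension one \cite{BW,DPW}.

Section 2 collects the tools. Section 3 contains the local theory, including uniqueness. Theorems \ref{main} and \ref{blow} are proved in Sections 4 and 5. We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv S)_i=\partial_jS_{ij}$, and we write $M=\nabla d\odot\nabla d$ and $L^2_T=L^2(\R^2\times(0,T))$.

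\section{Preliminaries}

We call the data \emph{smooth} if $\vr_0>0$ is smooth and constant outside a compact set, $u_0\in C_c^\infty$ is divergence free, and $d_0-e_3\in C_c^\infty$. The following is the classical local theory without vacuum, obtained by iteration and $H^k$ energy estimates; compare \cite{WD,Li}.

\begin{lemma}\label{smooth}
Smooth data have a maximal smooth solution on $[0,T^*)$, with $u,\nabla P,d-e_3$ and their time derivatives continuous in every $H^k$. If $T^*<\infty$, then $\sup_{t<T^*}(A+B)+\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$.
\end{lemma}

For these solutions $\nabla\vr$ has compact support. Hence $P$ can be normalized so that $P,P_t\in L^4\cap L^\infty$, and the integrations by parts in Subsection 3.1 are justified.

The next lemma is essentially from \cite{HSWZ1}.

\begin{lemma}\label{poin}
Let $0\le\vr\le\bar\vr$, let $\Ba$ be a disc of radius $r$, and let $m=\int_\Ba\vr$. If $h\in H^1(\Ba)$ has mean $\bar h$, then for all $x$
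\[
m^{1/2}|\bar h|+\int_\Ba\frac{\vr|h|(y)}{|x-y|}dy\le C(\bar\vr)\big(\|\sqrt\vr h\|_{L^2(\Ba)}+r\|\nabla h\|_{L^2(\Ba)}\big).
\]
\end{lemma}

\begin{proof}
The first term is bounded by Poincar\'e's inequality. In the second write $h=\bar h+(h-\bar h)$, and use $\int_\Ba\vr|x-y|^{-1}dy\le C(\bar\vr m)^{1/2}$, $\|h-\bar h\|_{L^4(\Ba)}\le Cr^{1/2}\|\nabla h\|_{L^2(\Ba)}$ and $\||x-\cdot|^{-1}\|_{L^{4/3}(\Ba)}\le Cr^{1/2}$.
\end{proof}

Fix logarithmic cut-offs $\chi_n\in C_c^\infty$ with $0\le\chi_n\le1$, $\chi_n=1$ on $\Ba_n(0)$, and $n(\|\nabla\chi_n\|+\|\nabla\chi_n\|_\infty+\|\nabla^2\chi_n\|)\to0$. Put
\[
f_{[n]}=\chi_n\max(-n,\min(f,n)),
\]
componentwise for vectors. The product rule and dominated convergence give the following.

\begin{lemma}\label{cut}
Let $0\le\sigma\in L^\infty$, $f\in H^1_\loc$ and $\sqrt\sigma\nabla f\in L^2$. Then $|f_{[n]}|\le|f|$, $f_{[n]}\to f$ a.e., $\sqrt\sigma\nabla f_{[n]}\to\sqrt\sigma\nabla f$ in $L^2$, and $\|\nabla f_{[n]}\|_\infty\le\|\nabla f\|_\infty+o(1)$.
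\end{lemma}

The map $\cof$ is linear on $2\times2$ matrices. For vector fields $f,h$ set
\[
J(f,h)=\cof\nabla f:\nabla h=\dv f\dv h-\tr(\nabla f\nabla h).
\]
This is symmetric and is a sum of two Jacobians. Since $\dv u=0$, the material derivative of $J(f,h)$ is $J(\dot f,h)+J(f,\dot h)$.

\begin{lemma}[\cite{CLMS}]\label{jac}
We have $\|J(f,h)\|_{\dot H^{-1}}\le C\|\nabla f\|\|\nabla h\|$, and $|\int pJ(f,h)|\le C\|\nabla p\|\|\nabla f\|\|\nabla h\|$ for bounded $p$.
\end{lemma}

\begin{lemma}[\cite{BB}]\label{bb}
If $h\in L^2(\Ba)$ has mean zero on a disc $\Ba$, then $h=\dv Y$ for some $Y\in H_0^1(\Ba)$ with $\|Y\|_\infty+\|\nabla Y\|\le C\|h\|$, where $C$ is absolute. Consequently, if $P\in L^2_\loc$ and $\nabla P=\dv F+f$ with $F\in L^2$ and $f\in L^1$, then $P$ is in $L^2(\R^2)$ up to a constant.
\end{lemma}

For the consequence, take for $h$ the difference between $P$ and its mean on $\Ba$, test with $Y$, and let the radius tend to infinity.

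\begin{lemma}\label{approx}
Under \eqref{data} there are smooth $\vr_0^n\le2\bar\vr$ and $u_0^n$, in the above sense, with $\vr_0^n\to\vr_0$ a.e.\ and $\sqrt{\vr_0^n}u_0^n\to\sqrt{\vr_0}u_0$ in $L^2$. If $\nabla u_0\in L^2$, we may require $\|\nabla u_0^n\|\le C\|\nabla u_0\|+o(1)$.
\end{lemma}

\begin{proof}
Write $u_0=\nabla^\perp\psi$. Cutting off $\psi$ outside $\Ba_n(0)$ and mollifying gives $u_0^n$ with $\|u_0^n-u_0\|_{L^2(\Ba_n(0))}\le1/n$. If $\nabla u_0\in L^2$, first subtract from $\psi$ its best affine approximation on $\Ba_{2n}(0)$. Cut off the difference between the radii $n$ and $2n$, using Poincar\'e's inequality, and cut off the affine part logarithmically, far away. Finally let $\vr_0^n$ be a small positive constant plus a smooth approximation of $\vr_0\mathbf 1_{\Ba_n(0)}$, with errors chosen after $u_0^n$.
\end{proof}

\section{Local existence and uniqueness of solutions}

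No geometric condition is imposed in this section.

\begin{theorem}\label{local}
Assume \eqref{data} and \eqref{far}.
\begin{itemize}
\item[(i)] There is at most one strong solution on any interval $(0,T]$.
\item[(ii)] If $d_0-e_3\in H^2$, $A_0\le K$ and $K>0$, there is a strong solution on $(0,c/K]$ which satisfies \eqref{en}, $A\le CK$ and $\cN(c/K)\le C$. The constants $c,C>0$ depend only on upper bounds for $\vr_0$ and $E_0$.
\end{itemize}
\end{theorem}

\subsection{A priori estimates}

Consider a smooth solution on $[0,T]$ and put $\Lambda=\int_0^TA\,dt$. Then $0<\vr\le\bar\vr$, and \eqref{en} holds with equality. Constants depend only on $\bar\vr$ and $E_0$ unless stated otherwise.

Write $G=\nabla u$ and $b=\|\nabla d\|_\infty$. Since $|\nabla d|^2=-d\cdot\Delta d$,
\begin{equation}\label{pyth}
|\Delta d|^2=|\tau|^2+|\nabla d|^4,\qquad|M|\le|\nabla d|^2\le|\Delta d|.
\end{equation}
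The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{gn}
b^2+\|\nabla^2d\|^2\le C\|\nabla^3d\|,\quad\|\nabla d\|_4^4\le A,\quad\|G\|_4^4+\|\nabla^2d\|_4^4\le CAB,\quad\|\nabla\tau\|^2\le CB.
\end{equation}
By the Stokes estimate and \eqref{gn},
\[
B\le CB_*,\qquad B_*=\|\sqrt\vr\dot u\|^2+\|\nabla^3d\|^2.
\]
We also have
\begin{equation}\label{alg}
\nabla\dot u=\dot G+G^2,\quad\dv\dot u=-J(u,u),\quad|\dot M|\le C|\nabla d||\nabla\tau|+C|\nabla d|^2|G|.
\end{equation}

\begin{lemma}\label{est1}
We have
\[
\sup_{[0,T]}A+\int_0^TB\,dt\le CA_0e^{C\Lambda},\qquad\sup_{[0,T]}tA+\int_0^TtB\,dt\le C\Lambda e^{C\Lambda}.
\]
Moreover $A(t)\le CA_0$ for $t\le c/A_0$.
\end{lemma}

\begin{proof}
Multiply $\vr\dot u=\dv(G-M-PI)$ by $\dot u$. As $G$ is traceless, $G^2$ is a multiple of $I$ and $G:G^2=0$. Hence
\[
\frac d{dt}\int\Big(\frac12|G|^2-M:G\Big)+\|\sqrt\vr\dot u\|^2=\int\big(M:G^2-\dot M:G-PJ(u,u)\big).
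\]
Multiplying the gradient of the third equation by $-\nabla\Delta d$ and integrating the transport term by parts gives
\[
\frac12\frac d{dt}\|\Delta d\|^2+\|\nabla^3d\|^2\le C\int|G||\nabla^2d|^2+C\int(|G|+|\nabla^2d|)|\nabla d||\nabla^3d|.
\]
By \eqref{gn}, \eqref{alg} and Lemma \ref{jac}, both right sides are at most $C(AB^{1/2}+A^{1/2}B^{3/4})$. Put $\mathcal A=\int(\frac12|G|^2-M:G+2|\Delta d|^2)$. Then $A/4\le\mathcal A\le3A$ by \eqref{pyth}, and Young's inequality gives
\[
\mathcal A'+cB\le CA\mathcal A.
\]
The first two assertions follow from Gronwall's lemma, applied to $\mathcal A$ and to $t\mathcal A$. The last follows from $\mathcal A'\le C\mathcal A^2$.
\end{proof}

\begin{lemma}\label{est2}
$\cN(T)$ is bounded by a constant depending only on $\bar\vr$, $E_0$ and $\Lambda$.
\end{lemma}

\begin{proof}
With $S=G-M-PI$, the material derivative of $\vr\dot u=\dv S$ is $\vr\ddot u=\dv(\dot S-SG^T)$. Multiply by $\dot u$. The pressure contributes
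\[
-\int\dot PJ(u,u)+\int PJ(u,\dot u)=-\frac d{dt}\int PJ(u,u)+3\int PJ(u,\dot u).
\]
Therefore
\begin{align*}
\frac d{dt}\Big(\frac12\|\sqrt\vr\dot u\|^2+\int PJ(u,u)\Big)+\|\nabla\dot u\|^2
&=\int\big(G^2+\dot M+(G-M)G^T\big):\nabla\dot u+3\int PJ(u,\dot u)\\
&\le\frac12\|\nabla\dot u\|^2+C(AB+B^{3/2}).
\end{align*}
Next, $(\partial_t+u\cdot\nabla-\Delta)\Delta d=f$, where
\[
|f|\le Cb(|\nabla^3d|+|\nabla^2u|)+C(|\nabla^2d|^2+|G|^2).
\]
Multiplying by $-\Delta^2d$ gives
\[
\frac12\frac d{dt}\|\nabla^3d\|^2+\|\Delta^2d\|^2\le\|f\|\|\Delta^2d\|+\|G\|\|\nabla\Delta d\|_4^2\le\|\Delta^2d\|^2+C(AB+B^{3/2}).
\]
Thus $\mathcal F=\frac12B_*+\int PJ(u,u)$ satisfies
\[
\mathcal F'+\tfrac12\|\nabla\dot u\|^2\le C(AB+B^{3/2}),\qquad|\mathcal F-\tfrac12B_*|\le CAB^{1/2}.
\]
Multiply the first inequality by $t^2$ and integrate. By Lemma \ref{est1},
\[
\sup t^2B+\int_0^Tt^2\|\nabla\dot u\|^2dt\le C(\Lambda)\big(1+\sup tB^{1/2}\big),
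\]
and the last term is absorbed on the left.
\end{proof}

\subsection{The flow of a strong solution}

Now consider any strong solution on $(0,T]$. Constants may depend on $\bar\vr$, on upper bounds for $T$ and $\cN(T)$, and on a disc carrying positive initial mass. Put
\[
g=t^{-1/2}A^{1/2}+B^{1/2}+t^{1/2}\|\nabla\dot u\|,\qquad\text{so that}\qquad\int_0^Ttg^2dt\le3\cN(T).
\]

\begin{lemma}\label{pointw}
For a.e.\ $t$ we can write $P=P^h+P^l$ with $P^h\in H^1$ and
\[
\|\nabla u\|_\infty+\|\nabla d\|_\infty^2+\|P^h\|_\infty+\|\nabla P^l\|+t^{1/2}\|\nabla P^l\|_\infty\le Cg.
\]
Moreover $\|\nabla d\|_\infty^2\le C/t$.
\end{lemma}

\begin{proof}
The bounds for $\nabla d$ follow from \eqref{gn}. Split $\nabla u$ and $P$ smoothly into frequencies below and above $1/r$, where $r=\sqrt t$. The low frequency parts are bounded by Bernstein's inequality.

By the Stokes system, the high frequency parts are convolutions of $\vr\dot u+\dv M$ with kernels bounded by $C|x|^{-1}(1+|x|/r)^{-3}$. Cover the plane by a lattice of discs of radius $r$. By Lemma \ref{poin} and H\"older's inequality, these convolutions are bounded by
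\[
C\big(\|\sqrt\vr\dot u\|+r\|\nabla\dot u\|+r^{1/2}\|\dv M\|_4\big).
\]
Finally, $r^{1/2}\|\dv M\|_4\le C(tA)^{1/4}B^{1/2}\le CB^{1/2}$ by \eqref{gn}.
\end{proof}

The Cauchy--Schwarz inequality gives $\int_s^tg\le C\sqrt{\ln(t/s)}$. Hence, for any fixed $C_1$,
\begin{equation}\label{quarter}
\exp\Big(C_1\int_s^tg\Big)\le C(t/s)^{1/4},\qquad0<s\le t\le T.
\end{equation}

\begin{lemma}\label{flow}
\begin{itemize}
\item[(i)] If $\int_{\Ba_{R_0}(x_0)}\vr_0\ge m_0>0$, then $\int_{\Ba_R(x_0)}\vr(t)\ge m_0/4$ on $[0,T]$, for some $R$ independent of $x_0$.
\item[(ii)] $|u(x,t)|\le Ct^{-2/3}(1+|x|)^{1/3}$.
\item[(iii)] The flow $X(t,s)$ of $u$ from time $s$ to time $t$ extends continuously to $s,t\in[0,T]$. It consists of area preserving homeomorphisms, which are bi-Lipschitz for $s,t>0$. We have
\[
\vr(t)\circ X(t,0)=\vr_0,\qquad\|d(t)\circ X(t,0)-d_0\|\le\int_0^t\|\tau\|ds,\qquad\sqrt\vr u\in C([0,T];L^2).
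\]
\end{itemize}
In particular \eqref{data} and \eqref{far} propagate, and the solution can be restarted at any time.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty$ the continuity equation gives $|\frac d{dt}\|\sqrt\vr\varphi\||\le\|\sqrt\vr u\|\|\nabla\varphi\|_\infty$. This proves (i), as in \cite{HSWZ1}. By (i) and Lemma \ref{poin}, the $L^2$ norm of $u$ on a fixed disc is at most $Ct^{-1/2}$. Also $\|\nabla u\|_3\le CA^{1/3}B^{1/6}\le Ct^{-2/3}$, so Morrey's inequality gives (ii).

For $0<s\le t$, Lemma \ref{pointw} and \eqref{quarter} show that $X(t,s)$ is bi-Lipschitz with constant $C(t/s)^{1/4}$. By (ii), a trajectory in a bounded set moves by at most $Cs^{1/3}$ during $(0,s]$. So $X(s,t)$ converges locally uniformly as $s\to0$. For $s'<s$ and $x$ in a bounded set,
\begin{equation}\label{cauchy}
|X(t,s)x-X(t,s')x|\le C(t/s)^{1/4}s^{1/3},
\end{equation}
so $X(t,s)$ converges as well. The two limits are inverse to each other and preserve area. The remaining statements follow by integrating $\dot\vr=0$, $\dot d=\tau$ and $(\sqrt\vr u)\dot{}=\sqrt\vr\dot u$ along the flow from time $s>0$ and letting $s\to0$.
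\end{proof}

\begin{lemma}\label{comp}
Let $(\vr^n,u^n,P^n,d^n)$ be strong solutions on $(0,T]$ satisfying \eqref{en}, with $\vr_0^n$ and $\cN^n(T)$ uniformly bounded. Suppose that $\vr_0^n\to\vr_0$ a.e., $d_0^n\to d_0$ in $L^2_\loc$, and $(\sqrt{\vr_0^n}u_0^n,\nabla d_0^n)\to(\sqrt{\vr_0}u_0,\nabla d_0)$ in $L^2$, where the limits satisfy \eqref{data}. Then a subsequence converges to a strong solution with these data which satisfies \eqref{en}. We have $d^n\to d$ in $C([0,T];L^2_\loc)$, and uniform bounds for $\cN(T)$, $\sup A$ and $\int B$ pass to the limit.
\end{lemma}

\begin{proof}
By Lemmas \ref{poin} and \ref{flow}(i), $u^n$ is bounded in $L^2(0,T;H^1_\loc)$. For each $\delta>0$, $u^n$ is bounded in $L^\infty(\delta,T;H^2_\loc)$ and $\dot u^n$ in $L^2(\delta,T;H^1_\loc)$. Hence $u^n_t$ is bounded in $L^2(\delta,T;L^2_\loc)$, and $d^n_t$ in $L^2(0,T;L^{4/3}_\loc)$. By the Aubin--Lions lemma, along a subsequence,
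\[
d^n\to d\ \text{ in }C([0,T];L^2_\loc),\qquad(u^n,\nabla d^n)\to(u,\nabla d)\ \text{ in }C([\delta,T];H^1_\loc).
\]
The bounds in the proof of Lemma \ref{flow}, including \eqref{cauchy}, are uniform in $n$. So the flows converge locally uniformly, and $\vr^n(t)\to\vr_0\circ X(0,t)$ in $L^2_\loc$. The equations now pass to the limit, and the bounds follow by lower semicontinuity.

It remains to check the initial velocity. For divergence free $\varphi\in C_c^\infty$, the momentum equation gives $|\int\vr u(t)\cdot\varphi-\int\vr_0u_0\cdot\varphi|\le C_\varphi\sqrt t$. By \eqref{en} and $\liminf_{t\to0}\|\nabla d\|\ge\|\nabla d_0\|$, we have $\limsup_{t\to0}\|\sqrt\vr u\|\le\|\sqrt{\vr_0}u_0\|$. Expanding the square gives
\[
\limsup_{t\to0}\|\sqrt\vr(u-\varphi)\|\le\|\sqrt{\vr_0}(u_0-\varphi)\|.
\]
The right side can be made arbitrarily small: apply Lemma \ref{cut} with $\sigma=\vr_0$ to the stream function of $u_0$, and mollify. Since $\sqrt\vr\varphi\to\sqrt{\vr_0}\varphi$ in $L^2$, we obtain $\sqrt\vr u\to\sqrt{\vr_0}u_0$ in $L^2$.
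\end{proof}

\subsection{The proof of Theorem \ref{local}}

For (ii), approximate $(\vr_0,u_0)$ by Lemma \ref{approx}, and approximate $d_0$ in $H^2$ by cutting off, mollifying and projecting to $\Sph$. By Lemmas \ref{smooth}, \ref{est1}, \ref{est2} and \ref{pointw}, the smooth solutions exist on $[0,c/K]$, with $A\le CK$ and hence $\Lambda\le C$. Lemma \ref{comp} concludes the proof.

We turn to (i). Take two solutions with the same data, indexed by $1$ and $2$. Put
\[
g=g_1+g_2,\qquad\kappa^2=\int_0^Ttg^2dt,\qquad D_t=\partial_t+u_2\cdot\nabla.
\]
By Lemma \ref{flow} it suffices to show that they agree when $T$, and hence $\kappa\le1$, is small. The constants below do not grow as $T$ decreases.

\medskip\noindent\emph{Step 1. The relative flow.}
Let $\Phi^s_t=X_1(t,s)\circ X_2(s,t)$. For $s>0$ the matrix $H^s=\nabla\Phi^s-I$ vanishes at $t=s$ and solves
\[
D_tH^s=(\nabla u_1\circ\Phi^s)(I+H^s)-(I+H^s)\nabla u_2.
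\]
By \eqref{quarter},
\[
\|H^s(t)\|\le C\int_s^t(t/\sigma)^{1/4}(\|\nabla u_1\|+\|\nabla u_2\|)d\sigma\le C\sqrt t.
\]
Let $s\to0$, and put $\Phi=\Phi^0$, $\xi=\Phi-\mathrm{id}$ and $H=\nabla\xi$. Then $\Phi_t$ is an area preserving homeomorphism, $\|H\|\le C\sqrt t$, and $\det(I+H)=1$ by the weak continuity of Jacobians. Also $\xi\to0$ locally uniformly as $t\to0$.

Write $\wt f=f\circ\Phi$. Then $\wt\vr_1=\vr_2$, and $D_t\wt f$ is the composition of $(\partial_t+u_1\cdot\nabla)f$ with $\Phi$. For $f,S\in H^1_\loc$,
\begin{equation}\label{piola}
\nabla\wt f=\wt{\nabla f}\,(I+H),\qquad\wt{\dv S}=\dv\big(\wt S\,(I+\cof H)\big).
\end{equation}
For smooth $f,S$ these are the chain rule and the Piola identity. They extend by density, because $\Phi$ preserves area and $H\in L^2$.

Set $U=\wt u_1-u_2=D_t\xi$ and $\Theta=\|\nabla U\|_{L^2_T}$. This norm is finite, since
\[
\nabla U=\wt{\nabla u_1}-\nabla u_2+\wt{\nabla u_1}H.
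\]
We have $D_tH=\nabla U-H\nabla u_2$. Apply Gronwall's lemma from time $s$, and note that $(t/s)^{1/4}\|H(s)\|\to0$ as $s\to0$. This gives
\[
\|H(t)\|\le C\int_0^t(t/s)^{1/4}\|\nabla U(s)\|ds.
\]
By the Cauchy--Schwarz and Hardy inequalities,
\begin{equation}\label{Hb}
\|H(t)\|\le C\sqrt t\,\|\nabla U\|_{L^2_t},\qquad\|H/t\|_{L^2_T}\le C\Theta,\qquad\|gH\|_{L^2_T}\le C\kappa\Theta.
\end{equation}

\medskip\noindent\emph{Step 2. The orientation.}
Let $\eta=\wt d_1-d_2$ and $b=\|\nabla d_1\|_\infty+\|\nabla d_2\|_\infty$. Then $b^2\le C\min(g,1/t)$. By Lemma \ref{flow}, $\|\eta(t)\|\le\int_0^t(\|\tau_1\|+\|\tau_2\|)ds$. Hence $\|\eta\|^2/t\to0$ as $t\to0$, and by Hardy's inequality
\[
Z^2=\sup_{t<T}\|\eta\|^2/t+\|\eta/t\|_{L^2_T}^2<\infty.
\]
By \eqref{piola}, $\wt{\nabla d_1}-\nabla d_2=\nabla\eta-\wt{\nabla d_1}H$ and
\[
D_t\eta-\Delta\eta=\dv\big(\wt{\nabla d_1}(\cof H-H)\big)+|\wt{\nabla d_1}|^2\wt d_1-|\nabla d_2|^2d_2.
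\]
Multiplying by $\eta$ gives $\frac d{dt}\|\eta\|^2+\|\nabla\eta\|^2\le Cg(\|H\|^2+\|\eta\|^2)$. Divide by $t$ and integrate. By \eqref{Hb},
\[
Z^2+\int_0^T\frac{\|\nabla\eta\|^2}tdt\le C(\Theta+Z)\int_0^T\sqrt t\,g\,\frac{\|H\|+\|\eta\|}tdt\le C\kappa(\Theta+Z)^2.
\]
For small $\kappa$ we conclude that
\begin{equation}\label{etab}
Z+\|t^{-1/2}\nabla\eta\|_{L^2_T}\le C\sqrt\kappa\,\Theta.
\end{equation}

\medskip\noindent\emph{Step 3. The corrector.}
By \eqref{piola}, $\dv u_1=0$ becomes $\dv\wt u_1+J(\xi,\wt u_1)=0$. Define
\[
w=-\nabla\Delta^{-1}J(\xi,u_2),\qquad z=U-w,\qquad\text{so that}\qquad\dv z=-J(\xi,U).
\]
Lemmas \ref{jac} and \ref{pointw} give
\begin{equation}\label{wb}
\|w\|\le C\|H\|\|\nabla u_2\|,\qquad\|\nabla w\|\le Cg\|H\|.
\end{equation}
In particular $\|w(t)\|\le C\|\nabla U\|_{L^2_t}\to0$ as $t\to0$. Commuting $D_t$ with the derivatives, we find
\begin{align*}
\dv D_tw&=-J(U,u_2)-J(\xi,\dot u_2)+\dv(w\cdot\nabla u_2),\\
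\operatorname{curl}D_tw&=\dv(w_2\,\partial_1u_2-w_1\,\partial_2u_2),
\end{align*}
where $w=(w_1,w_2)$. By Lemma \ref{flow}(ii), time averages of $D_tw$ lie in $(1+|x|)^{1/3}L^2$. This space contains no nonzero harmonic function. Hence $D_tw$ is the $L^2$ solution of this div--curl system, and
\[
\|D_tw\|\le C\big(\|\nabla U\|\|\nabla u_2\|+\|H\|\|\nabla\dot u_2\|+g\|H\|\|\nabla u_2\|\big).
\]
Both $\|\nabla u_2\|_{L^2_T}$ and $\|t\nabla\dot u_2\|_{L^2_T}$ are at most $\kappa$. So \eqref{Hb} gives
\begin{equation}\label{wtb}
\int_0^T\|D_tw\|dt\le C\kappa\Theta.
\end{equation}

\medskip\noindent\emph{Step 4. The velocity.}
By \eqref{piola}, the difference of the momentum equations is
\begin{equation}\label{Ueq}
\vr_2D_tU=\dv(\nabla U+\Sigma)-\dv\big(\wt P_1(I+\cof H)-P_2I\big),
\end{equation}
where
\[
\Sigma=-\wt{\nabla u_1}H-(\wt M_1-M_2)+(\wt{\nabla u_1}-\wt M_1)\cof H.
\]
We have $\|\Sigma\|\le Cg\|H\|+Ct^{-1/2}\|\nabla\eta\|$, so $\|\Sigma\|_{L^2_T}\le C\sqrt\kappa\,\Theta$ by \eqref{Hb} and \eqref{etab}.

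For a.e.\ $t$ we test \eqref{Ueq} with $z_{[n]}$ and let $n\to\infty$. Since $\sqrt{\vr_2}z$ and $\nabla z$ are in $L^2$, Lemma \ref{cut} handles every term except the pressure.

Suppose first that $\vr_0\in L^1$. Then $\vr_i\dot u_i\in L^1$, so by Lemma \ref{bb} we may take $P_i\in L^2$. By Lemma \ref{pointw}, $P_i$ is also bounded. The pressure term therefore converges to
\begin{equation}\label{press}
\int\big[\wt P_1(\dv z+J(\xi,z))-P_2\dv z\big]=-\int\wt P_1J(\xi,w)+\int P_2J(\xi,U).
\end{equation}
Split $P_i=P_i^h+P_i^l$. The parts $P_i^h$ are bounded by $Cg$. To the parts $P_i^l$ we apply Lemma \ref{jac}, using
\[
\|\nabla(P_1^l\circ\Phi)\|\le\|\nabla P_1^l\|+\|\nabla P_1^l\|_\infty\|H\|\le Cg.
\]
Thus \eqref{press} is at most $Cg\|H\|(\|\nabla U\|+\|\nabla w\|)$ in absolute value.

Now suppose that the second alternative of \eqref{far} holds. Summing Lemma \ref{poin} over a lattice of discs and using Lemma \ref{flow}(i), we get $u_i\in L^2$, so $z\in H^1$. The pressure term converges to $-\int(\wt{\nabla P_1}-\nabla P_2)\cdot z$. This expression is continuous with respect to $\nabla P_i\in L^2$. By Lemma \ref{cut} we may therefore replace $P_i^l$ by $(P_i^l)_{[m]}$, apply the preceding computation, and let $m\to\infty$. The same bound results.

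In both cases
\begin{align*}
\frac12\frac d{dt}\|\sqrt{\vr_2}z\|^2+\|\nabla U\|^2\le{}&\|\nabla U\|\|\nabla w\|+(\|\Sigma\|+Cg\|H\|)(\|\nabla U\|+\|\nabla w\|)\\
&+C\|D_tw\|\|\sqrt{\vr_2}z\|.
\end{align*}
As $t\to0$ we have $\sqrt{\vr_2}U=(\sqrt{\vr_1}u_1)\circ\Phi-\sqrt{\vr_2}u_2\to0$ in $L^2$, because $\Phi$ preserves area and tends to the identity. So $\sqrt{\vr_2}z\to0$ too. Integrating and using \eqref{Hb}, \eqref{wb} and \eqref{wtb}, we obtain
\[
\sup_{t<T}\|\sqrt{\vr_2}z\|^2+\Theta^2\le C\sqrt\kappa\,\Theta^2.
\]
For small $\kappa$ both terms on the left vanish. Then $H$, $w$ and $\eta$ vanish, $U$ is constant in space, and $\sqrt{\vr_2}U=0$. As $\vr_2\not\equiv0$, it follows that $U=0$ and $\Phi=\mathrm{id}$. The two solutions coincide. \qed

\begin{corollary}\label{cont}
Under the assumptions of Theorem \ref{local}(ii), let $T^*$ be the maximal time of existence. Then \eqref{en} holds on $[0,T^*)$, and for $T<T^*$
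\[
T^*-T\ge\frac c{A(T)},\qquad\sup_{[0,T]}A\le CA_0\exp\Big(C\int_0^TA\,dt\Big).
\]
Moreover $\cN(T)$ is bounded in terms of $\bar\vr$, $E_0$, $T$ and $\sup_{[0,T]}A$.
\end{corollary}

\begin{proof}
By Lemma \ref{flow}, $d(t)-e_3\in H^2$, so Theorem \ref{local} applies from every time $t<T^*$. This gives all assertions except the exponential bound. It also shows that
\[
A(t)\ge\min\big(A(t_0)/C,\ c/(t_0-t)\big)\qquad\text{for }0\le t<t_0.
\]
If $A(t_0)>CA_0$, the case $t=0$ gives $t_0\ge c/A_0$. Integration in $t$ then gives $\int_0^{t_0}A\,dt\ge c\ln(A(t_0)/CA_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The rigidity theorem of \cite{LLZ} extends to the closed hemisphere by a compactness argument of the same kind.

\begin{lemma}\label{rigid}
If $d:\R^2\to\Sph$ satisfies $\nabla d\in H^1$, $\|\nabla d\|^2\le2E_0$ and $d_3\ge0$, then $\|\nabla^2d\|\le C(E_0)\|\tau\|$.
\end{lemma}

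\begin{proof}
Otherwise, after scaling, there are such maps with $\|\Delta d^n\|=1$ and $\|\tau^n\|\to0$. By \eqref{pyth}, $\|\nabla d^n\|_4\to1$. Since
\[
\|f\|_4^4\le C\|f\|_{H^1}^2\sup_x\|f\|^2_{L^2(\Ba_1(x))},
\]
we may translate so that $\|\nabla d^n\|_{L^2(\Ba_1(0))}\ge c>0$. A subsequence converges in $W^{1,4}_\loc$ to a nonconstant harmonic map $d$ with finite energy and $d_3\ge0$.

Then $-\Delta d_3=|\nabla d|^2d_3\ge0$. A bounded superharmonic function on $\R^2$ is constant, so $|\nabla d|^2d_3=0$, and thus $d_3\equiv0$. Hence $d=(\cos\theta,\sin\theta,0)$ with $\theta$ harmonic and $\nabla\theta\in L^2$. So $d$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stereographic coordinate $\zeta=(d_{01},d_{02})/(1+d_{03})$ maps the closed hemisphere diffeomorphically onto the closed unit disc, which is convex. Mollifying $\zeta$ and multiplying by $\chi_n$, we obtain smooth data $d_0^n$ with $d^n_{03}\ge0$, $d_0^n\to d_0$ in $L^2_\loc$ and $\nabla d_0^n\to\nabla d_0$ in $L^2$. If $A_0<\infty$, then also $\|\nabla^2d_0^n\|\le C\|\nabla^2d_0\|+o(1)$. Take $(\vr_0^n,u_0^n)$ from Lemma \ref{approx}.

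For the corresponding smooth solutions, the maximum principle applied to $\dot d_3-\Delta d_3=|\nabla d|^2d_3$ gives $d_3\ge0$. Lemma \ref{rigid} and \eqref{en} then give $\Lambda\le C(E_0)$ on the whole interval of existence. By Lemmas \ref{est1}, \ref{est2}, \ref{pointw} and \ref{smooth}, these solutions are global and satisfy the asserted bounds uniformly in $n$. Lemma \ref{comp} and a diagonal argument produce the solution. Estimate \eqref{decay} follows from $\cN(\infty)\le C$ and \eqref{gn}, and uniqueness is Theorem \ref{local}(i).
\end{proof}

\section{Proof of Theorem \ref{blow}}

\subsection{Equivariant solutions}

Fix a radial density as in Theorem \ref{blow} and take $u_0=0$. Let $(r,\phi)$ be polar coordinates, and let $\mathcal R_\phi$ be the rotation by the angle $\phi$ about $e_3$. We consider data $d_0=\mathcal R_\phi v_0(r)$, where $v_0:[0,\infty)\to\Sph$ is smooth and equals $e_3$ near $0$ and near $\infty$. By uniqueness and $\dv u=0$, the maximal solution has the form
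\[
d=\mathcal R_\phi v(r,t),\qquad u=\omega(r,t)x^\perp.
\]
Here $\|\nabla u\|^2=2\pi\int_0^\infty(|(r\omega)_r|^2+\omega^2)r\,dr$, whence
\begin{equation}\label{om}
\|\omega\|+\sup_r|r\omega|\le C\|\nabla u\|.
\end{equation}
On compact time intervals $d-e_3$ is bounded in $H^2$ and continuous in $L^2_\loc$, and
\begin{equation}\label{tail}
|v-e_3|\le Cr^{-1/2}\|d-e_3\|_{H^1}.
\end{equation}
So $v$ is continuous on $[0,\infty]\times[0,T^*)$. By symmetry $v(0,t)=\pm e_3$, and therefore $v(0,t)=v(\infty,t)=e_3$.

Let $\Pi$ be the projection onto the tangent plane at $v$, and let $k=\Pi e_3=e_3-v_3v$. Then $|k|^2=1-v_3^2$ and $|\nabla d|^2=|v_r|^2+|k|^2/r^2$. Denoting the profile of the tension again by $\tau$, we have
\begin{equation}\label{veq}
v_t+\omega\,e_3\times v=\tau=\Pi v_{rr}+\frac{v_r}r+\frac{v_3k}{r^2}.
\end{equation}

\begin{lemma}\label{contin}
Let $d$ be a global solution of this type, and let $d^n$ be solutions of this type with $d_0^n-d_0\to0$ in $H^2$. For every $T$, $d^n$ exists on $[0,T]$ for large $n$ and converges to $d$ uniformly on $\R^2\times[0,T]$.
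\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Let $T_n\le T$ be the supremum of the times up to which $d^n$ exists and $\|d^n-d\|_\infty\le\delta$. By \eqref{pyth} and the inequality $\|\nabla h\|_4^4\le C\|h\|_\infty^2\|\Delta h\|^2$, for $t<T_n$
\[
\|\Delta d^n\|^2\le\|\tau^n\|^2+8\|\Delta d\|^2+C\delta^2(\|\Delta d^n\|^2+\|\Delta d\|^2).
\]
With \eqref{en} this gives $\int_0^{T_n}A^n\,dt\le C$. By Corollary \ref{cont} and Theorem \ref{local}, $d^n$ extends to $[0,T_n+2\sigma]$ with $A^n$ and $\cN^n$ bounded, for some $\sigma>0$ independent of $n$.

Take any subsequence along which $T_n\to T_\infty$. By Lemma \ref{comp} and uniqueness, $d^n\to d$ in $C([0,T_\infty+\sigma];L^2_\loc)$. The convergence is uniform, by the $H^2$ bound and \eqref{tail}. Hence $T_n=T$ for large $n$, and the lemma follows.
\end{proof}

\subsection{Global solutions enter the upper hemisphere}

\begin{proposition}\label{enter}
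If the solution is global, then $v_3(r,t)>1/2$ for all $r$ and all sufficiently large $t$.
\end{proposition}

\begin{proof}
\emph{Step 1. An identity.}
As in \cite{GKT}, introduce the tangent field $q=v_r+k/r$. Since $\Pi k_r=-v_3v_r$, \eqref{veq} gives
\begin{equation}\label{qeq}
\Pi q_r+\frac{1+v_3}rq=\tau.
\end{equation}
For a unit vector $e\perp e_3$ define
\[
Y(v)=(1-v_3)e+(e\cdot v)(e_3-v),\qquad\Psi(v)=(1-v_3)\,e\cdot v.
\]
The field $Y$ is tangent to $\Sph$ and vanishes at $e_3$. Its differential is $Y'(X)=-X_3e+(e\cdot X)(e_3-v)-(e\cdot v)X$. Hence, for tangent vectors $q$ and $\tau$,
\[
Y'(q)\cdot q=-(e\cdot v)|q|^2,\qquad Y'(k)\cdot q=-(1+v_3)Y\cdot q,\qquad Y\cdot\tau=\Psi'(\tau)+2(e\cdot v)\tau_3.
\]
Using $v_r=q-k/r$ and \eqref{qeq}, we get $\partial_r(Y\cdot q)=Y\cdot\tau-(e\cdot v)|q|^2$. By \eqref{veq},
\[
\partial_r(Y\cdot q)=\partial_t\Psi(v)-(e\cdot v)|q|^2+O\big(|k|(|\omega|+|\tau|)\big).
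\]
For $t>0$, $q$ is bounded, so $Y\cdot q$ vanishes at $r=0$. Since $\int_0^\infty|k|^2dr/r\le CE_0$, \eqref{om} yields
\begin{equation}\label{flux}
(Y\cdot q)(r,t)\le\frac d{dt}\int_0^r\Psi(v)\,dr'+\int_0^r|q|^2dr'+C\cD^{1/2}.
\end{equation}

\emph{Step 2. Rescaling.}
Let $\lambda(t)$ be the first radius at which $v_3=1/2$, and let $\mu(t)$ be the first radius after $\lambda(t)$ at which $v_3=3/5$. Both are $\infty$ if $v_3(\cdot,t)>1/2$, and both are finite otherwise. Suppose that $\mu(t)<\infty$ for arbitrarily large $t$.

Starting from such a time $t$, replace $t$ by some $t'\in[t,t+\mu(t)^2]$ with $\mu(t')<\mu(t)/2$, as long as this is possible. These times stay in a compact interval, on which $\mu$ is bounded below by continuity of $v$. So the process stops. We obtain $t_n\to\infty$ such that, with $\mu_n=\mu(t_n)<\infty$, we have $\mu\ge\mu_n/2$ on $[t_n,t_n+\mu_n^2]$. Put
\[
v^n(r,t)=v(\mu_nr,t_n+\mu_n^2t),\qquad\omega^n(r,t)=\mu_n^2\,\omega(\mu_nr,t_n+\mu_n^2t),\qquad0\le t\le1.
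\]
The energy bound and \eqref{om}--\eqref{flux} are invariant under this scaling, apart from \eqref{tail}, which is not used here. By \eqref{en},
\[
\int_0^1\cD^n\,dt=\int_{t_n}^{t_n+\mu_n^2}\cD\,dt\to0.
\]
In particular $v^n_t\to0$ in $L^2_tL^2_x$, by \eqref{om} and \eqref{veq}. Along a subsequence, $v^n$ therefore converges locally uniformly on $(0,\infty)\times[0,1]$ to a finite energy profile $v^\infty(r)$, and $v^n_r$ converges weakly in $L^2_\loc$.

At a time when $\|\tau^n\|\to0$, $v^n_{rr}$ is bounded in $L^1_\loc(0,\infty)$, so $v^n_r$ converges strongly. Thus $v^\infty$ has zero tension. For such a profile $r^2|v_r|^2-|k|^2$ and $rv_r\cdot(e_3\times v)$ are constant, and both vanish because the energy is finite. Since $v_3^\infty(1)=3/5$, it follows that $v^\infty_r=\pm k/r$ with a fixed sign.

By uniform convergence, the ratios $\lambda(t_n)/\mu_n$ stay away from $1$. Hence $v_3^\infty\le3/5$ just to the left of $r=1$, and the sign is $+$. So for some unit vector $e\perp e_3$, which we use in Step 1,
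\begin{equation}\label{limit}
v^\infty=\frac{4r}{1+4r^2}e+\frac{4r^2-1}{4r^2+1}e_3,\qquad Y\cdot q^\infty=\frac{16}{(1+4r^2)^2}\ge10\quad\text{for }r\le\frac14.
\end{equation}

\emph{Step 3. A bound for $q$.}
We work with $v^n$ at a fixed time and drop the index. Then $\mu\ge1/2$, and by \eqref{qeq}
\[
\Big||q|_r+\frac{1+v_3}r|q|\Big|\le|\tau|.
\]
For $r\le\lambda$ we have $1+v_3\ge1$. So $(r|q|)_r\le r|\tau|$, and $|q|\le C\|\tau\|$ there.

Suppose $\lambda<1/4$. On $[\lambda,1/2]$ we have $v_3\le3/5$, so $1+v_3\le\frac52|k|^2$ and $\int_\lambda^{1/2}(1+v_3)dr/r\le CE_0$. The energy bound gives $r_1\in[1/4,1/2]$ with $|q(r_1)|\le C$. Integrating inward from $r_1$, we get for $\lambda\le r\le1/4$
\[
|q(r)|\le C\Big(1+\int_r^{r_1}|\tau|dr'\Big)\le C\big(1+\|\tau\|\sqrt{\ln(1/r)}\big).
\]
In all cases
\begin{equation}\label{qb}
|q^n|^2\le C(1+\cD^n)\ln(1/r)\qquad\text{for }r\le1/4,
\end{equation}
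where $C$ depends only on $E_0$.

\emph{Step 4. Conclusion.}
Let $R\le1/8$. Average \eqref{flux} for $v^n$ over $R<r<2R$ and $0<t<1$, and let $n\to\infty$. By \eqref{limit}, \eqref{qb} and $|\Psi|\le2$,
\[
10\le8R+CR\ln(1/R).
\]
This is false for small $R$.
\end{proof}

\subsection{A loop that crosses the south pole}

The convexity argument in the next lemma goes back to \cite{JK,Ke}.

\begin{lemma}\label{oned}
Let $p\in\Sph$, $0<a<1$ and $\mathcal K=\{y\in\Sph:p\cdot y\ge a\}$. Let $\beta_0:\R\to\mathcal K$ be smooth and equal to a point $Q$ outside $[-1,1]$. Then the solution of
\[
\beta_t=\beta_{xx}+|\beta_x|^2\beta,\qquad\beta(\cdot,0)=\beta_0,
\]
is global and stays in $\mathcal K$. It satisfies $|\beta_x|^2\le e^{t\partial_x^2}|\beta_0'|^2$, and $\beta(\cdot,t)\to Q$ uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $(\partial_t-\partial_x^2)|\beta_x|^2=-2|\Pi\beta_{xx}|^2\le0$. This gives the gradient bound and global existence. The function $f=p\cdot\beta$ solves $f_t=f_{xx}+|\beta_x|^2f$, so $f\ge a$.

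Put $y=\beta/f-Q/(p\cdot Q)$. Then $y_t=y_{xx}+2(f_x/f)y_x$. From $f=(1+|\beta/f-p|^2)^{-1/2}$ we get $|f_x/f|\le|y_x|/2$. So $h=|y|^2$ satisfies
\[
h_t-h_{xx}\le-2|y_x|^2+|y_x||h_x|\le h_x^2.
\]
Hence $e^h-1$ is a bounded subsolution of the heat equation with compactly supported data, and $h\le Ct^{-1/2}$.
\end{proof}

Choose $\alpha\in(0,\pi/12)$ with $\sin3\alpha\le\varepsilon$. Let $p$ be at angular distance $2\alpha$ from $-e_3$, and take $a=\sin\alpha$. The cap $\mathcal K$ has radius $\pi/2-\alpha$. It contains $-e_3$ in its interior and does not contain $e_3$. On its boundary
\[
-\varepsilon\le-\sin3\alpha\le y_3\le a.
\]
Let $Q\in\partial\mathcal K$ be the point with $Q_3=a>0$. Let $\beta_0$ run once around $\partial\mathcal K$, from $Q$ to $Q$. Fix $T_1$ with $|\beta(\cdot,T_1)-Q|\le a/4$.

Let $v^*$ be a smooth curve in the meridian arc from $e_3$ to $Q$, equal to $Q$ on $[1/2,3/2]$ and to $e_3$ outside $(1/4,2)$. Let $\chi\in C_c^\infty(-\frac14,\frac14)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac18,\frac18]$. For large $L$ define
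\[
\bar v(r,t)=\begin{cases}v^*(r/L),&|r-L|\ge L/4,\\ \gamma/|\gamma|,&|r-L|\le L/4,\end{cases}\qquad
\gamma=Q+\chi\Big(\frac{r-L}L\Big)\big(\beta(r-L,t)-Q\big).
\]
Then $\bar v_3(\cdot,0)\ge-\varepsilon$ and $\bar v_3(\cdot,T_1)\ge3a/4$.

For a continuous map $V:[0,\infty]\times[0,T]\to\Sph$ that omits $-e_3$ on the boundary, let $\deg_TV$ be its Brouwer degree at $-e_3$. We claim that
\begin{equation}\label{degbar}
\deg_{T_1}\bar v=\pm1.
\end{equation}
Indeed, $\bar v_3>0$ for $|r-L|\ge L/4$. On the rectangle $|r-L|\le L/4$, $0\le t\le T_1$, the map $\bar v$ takes values in the disc $\mathcal K$. The bottom side runs once around $\partial\mathcal K$, and the other three sides stay near $Q$. So the boundary winds once around $-e_3$ in $\mathcal K$.

\begin{lemma}\label{close}
Suppose that, for all large $L$, the solution with $v_0=\bar v(\cdot,0)$ is global. Then, for large $L$, it satisfies $v_3(\cdot,T_1)\ge0$ and $\deg_{T_1}v=\pm1$.
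\end{lemma}

\begin{proof}
Constants in this proof do not depend on $L$. Put $\bar d=\mathcal R_\phi\bar v$ and
\[
\mathcal E=\bar d_t+u\cdot\nabla\bar d-\Delta\bar d-|\nabla\bar d|^2\bar d.
\]
Then $|\nabla\bar d|\le C$ and $E_0\le CL$. For $r\le L/4$ we have $\mathcal E=0$. For $r\ge L/4$ the terms that contain $1/r$, $\chi'$ or derivatives of $v^*(r/L)$ are $O(1/L)$. Where $\chi\ne1$ we also have $|\beta_x|\le C/L$ on $[0,T_1]$, by Lemma \ref{oned}. Finally, $|u\cdot\nabla\bar d|\le|\omega|\le C\|\nabla u\|/L$ for $r\ge L/4$, by \eqref{om}. With \eqref{en} this gives
\[
\int_0^{T_1}\|\mathcal E\|_\infty dt\le\frac CL\big(1+E_0^{1/2}\big)\le CL^{-1/2}.
\]

Let $W=d-\bar d$. The function $|W|^2$ is radial, so $u\cdot\nabla|W|^2=0$. Also $W\cdot d=-W\cdot\bar d=|W|^2/2$. As long as $|W|\le1$, it follows that
\begin{align*}
(\partial_t-\Delta)|W|^2&=-2|\nabla W|^2+|W|^2(|\nabla d|^2+|\nabla\bar d|^2)-2W\cdot\mathcal E\\
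&\le3|\nabla\bar d|^2|W|^2+2|\mathcal E|.
\end{align*}
The maximum principle and continuity give $|W|^2\le CL^{-1/2}$ on $[0,T_1]$. For large $L$ we therefore have $|v-\bar v|\le a/2$, and so $v_3(\cdot,T_1)\ge a/4$. On the other three sides of $[0,\infty]\times[0,T_1]$ we have $v=\bar v$. The normalized linear homotopy from $v$ to $\bar v$ omits $-e_3$ on the boundary, and \eqref{degbar} gives the degree.
\end{proof}

\subsection{The proof of Theorem \ref{blow}}

Suppose that every solution of Subsection 5.1 with $v_{0,3}\ge-\varepsilon$ is global. Fix $L$ as in Lemma \ref{close}. For $s\in[0,1]$, let $v_0^s$ be obtained from $\bar v(\cdot,0)$ by multiplying the stereographic coordinate $(v_1,v_2)/(1+v_3)$ by $s$. These data are smooth, satisfy $v^s_{0,3}\ge-\sin3\alpha\ge-\varepsilon$, and depend continuously on $s$ in $H^2$. By Lemma \ref{contin}, the solutions $v^s(r,t)$ are jointly continuous on $[0,1]\times[0,\infty]\times[0,\infty)$.

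By Proposition \ref{enter}, for each $s$ there is a time at which $v^s_3>1/2$. At that time $v_3^{s'}>0$ for all $s'$ near $s$. By Theorem \ref{main}, including its uniqueness statement, $v_3^{s'}\ge0$ at all later times. Since $[0,1]$ is compact, there is $T\ge T_1$ with $v^s_3(\cdot,T)\ge0$ for every $s$.

Hence all the maps $v^s$ omit $-e_3$ on the boundary of $[0,\infty]\times[0,T]$, and $\deg_Tv^s$ does not depend on $s$. For $s=0$ the solution is constant, and the degree is $0$. For $s=1$, Lemma \ref{close} and Theorem \ref{main} give $v^1_3\ge0$ on $[T_1,T]$, so $\deg_Tv^1=\deg_{T_1}v^1=\pm1$. This is a contradiction.

Some solution with $d_{03}\ge-\varepsilon$ therefore has $T^*<\infty$. By Corollary \ref{cont}, $A(t)\ge c/(T^*-t)$, so $\int_0^{T^*}A\,dt=\infty$. By \eqref{pyth}, $A\le\cD+2E_0\|\nabla d\|_\infty^2$, and $\cD$ is integrable. Hence $\int_0^{T^*}\|\nabla d\|_\infty^2dt=\infty$. \qed

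\end{document}
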